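# A short proof of analyticity for quasilinear sums of squares on contact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derridj and Tartakoff proved that solutions of quasilinear sums of squares on a compact analytic manifold with nondegenerate Levi form are analytic. We give a short proof. We move the solution by an explicit family of contact transformations and show, using the Lax–Milgram lemma, that it solves an analytic ordinary differential equation in the parameters. The proof is local, so compactness is unnecessary.

## 1. Results and background

"Analytic" means real analytic. A hyperplane distribution on a manifold of dimension $2n+1\ge3$ is *contact* if its Levi form is nondegenerate. That is, for a local frame $X_1,\dots,X_{2n}$ and a transversal field $T$, we have $[X_k,X_l]\equiv a_{kl}T$ modulo the frame, with $(a_{kl})$ invertible.

**Theorem 1** (Derridj–Tartakoff [2]). *Let $M$ be a compact analytic contact manifold, covered by open sets $V_\ell$ with real analytic frames $X_{1,\ell},\dots,X_{2n,\ell}$ of the distribution. Let $u\in C^2(M;\mathbb C)$, and let $H$ be an invertible matrix function, analytic near the graph of $u$, defining real vector fields*
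$$Y_{j,\ell}=\sum_k H_{jk}(q,u(q))\,X_{k,\ell}.$$
*Let $a_{j,\ell}$ and $b_\ell$ be analytic. If $\sum_j(Y_{j,\ell}^2u+a_{j,\ell}Y_{j,\ell}u)+b_\ell u$ is analytic on $V_\ell$ for every $\ell$, then $u$ is analytic.*

The proof in [2] is for $u\in C^\infty$, and refers to Xu (see [11]) for $u\in C^{2,\alpha}$. That the fields $Y_{j,\ell}$ are real is implicit in [2], and is used in the integration by parts in its §3.

We prove a local theorem for systems. Given a frame and $\mathbb R^m$-valued functions $u,g_0,\dots,g_{2n}$, write
$$Ju=(u,X_1u,\dots,X_{2n}u),\qquad J^*g=g_0-\sum_{k=1}^{2n}X_kg_k .$$
Call a matrix $a$ acting on $(\mathbb R^m)^{2n+1}$ *horizontally positive* if $a\xi\cdot\xi>0$ for all $\xi=(0,\xi_1,\dots,\xi_{2n})\ne0$.

**Theorem 2.** *Let $M$ be an analytic contact manifold, not necessarily compact, with an analytic frame $X_1,\dots,X_{2n}$. Let $u\in C^2(M;\mathbb R^m)$ solve*
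$$J^*[A(q,Ju)]=0,\tag{1}$$
*where $A(q,p)=(A_0,\dots,A_{2n})$ is analytic near the graph of $Ju$, and $\partial_pA$ is horizontally positive on that graph. Then $u$ is analytic.*

*Theorem 2 implies Theorem 1.* Work on one $V_\ell$, identify $\mathbb C$ with $\mathbb R^2$, and replace $H$ by $\operatorname{Re}H$, which does not change the $Y_j$. We have
$$Y_j^2u=\sum_kX_k(H_{jk}Y_ju)-\sum_kX_k[H_{jk}(q,u)]\,Y_ju,$$
and the last sum is an analytic function of $(q,Ju)$. So the equation has the form (1), with $A_k=\sum_l(H^{\mathsf T}H)_{kl}\,p_l$ for $k\ge1$ and all other terms collected in $A_0$. The matrix $H^{\mathsf T}H$ is positive definite. ∎

**Previous work.** For linear equations, local analyticity is due to Treves [10] and Tartakoff [6]. Tartakoff and Zanghirati [8] proved local analyticity for a quasilinear Grushin model in the plane, and raised the local question for quasilinear equations more generally.

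The only earlier proof of Theorem 1 that I know is that of [2]. It derives maximal estimates from Kohn's subelliptic estimate using pseudodifferential operators. It then bounds high powers of $T$ by Faà di Bruno expansions, and bounds mixed derivatives using chains of cutoffs adapted to the order of differentiation.

**What is new.** The proof below needs none of these steps, and quotes no regularity theorem, elliptic or subelliptic. For smooth solutions it ends in §4, and uses only Darboux's theorem, basic properties of $H^s$, the Lax–Milgram lemma and Picard iteration. Section 5 proves the passage from $C^2$ to $C^\infty$, replacing the citation in [2]. As far as I know, the local Theorem 2 is also new.

Proving analyticity by introducing parameters is a known device; see Angenent [1]. Escher, Prüss and Simonett [3] localized it with cut-off translations, and Koch, Rüland and Shi [5] used it for tangential regularity in a Grushin-type problem. Cut-off translations do not preserve a contact structure. We instead make one variable periodic and use twist maps. The geometric model is the standard neighbourhood of a transverse circle [4, §2.5]. Linear results that are global in a periodic variable and local in the others appear in [7].

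## 2. Two explicit contact maps

Let $\mathbb H=\mathbb R\times\mathbb C^n$ and $N=(\mathbb R/2\pi\mathbb Z)\times\mathbb C^n$, with coordinates $(t,z)$, $z_k=x_k+iy_k$. Let $o$ be the origin of $N$. Both spaces carry the contact distribution $\ker\theta$, where
$$\theta=dt+\sum_k\operatorname{Im}(\bar z_k\,dz_k)=dt+\sum_k(x_k\,dy_k-y_k\,dx_k).$$
A *contact map* is a local diffeomorphism preserving the distributions. Examples are the translations $L_b(t,z)=(t-\operatorname{Im}(\bar b\cdot z),\,z+b)$ of both spaces, and the dilations $\delta_\varepsilon(t,z)=(\varepsilon^2t,\varepsilon z)$ of $\mathbb H$.

**Lemma 1.** *Given $q_0\in M$ and a compact subset of $N$ containing $o$, there is an analytic contact map $\pi$ from a neighbourhood of that set into $M$ with $\pi(o)=q_0$.*

*Proof.* By Darboux's theorem we may take $M$ to be a neighbourhood of $q_0=0$ in $\mathbb H$. (The usual proof [4, §2.5] only solves ordinary differential equations, so it gives analytic coordinates.) Define $W:N\to\mathbb H$ by
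$$W(t,z)=\bigl(-y_1e^{2x_1},\ e^{x_1+i(t+y_1+x_1y_1)},\ e^{x_1}z_2,\dots,e^{x_1}z_n\bigr).$$
Then
$$W^*\theta=e^{2x_1}\Bigl(-dy_1-2y_1dx_1+d(t+y_1+x_1y_1)+\sum_{k\ge2}\operatorname{Im}(\bar z_kdz_k)\Bigr)=e^{2x_1}\theta .$$
In particular $W$ pulls back the volume form $\theta\wedge(d\theta)^n$ to a volume form, so $W$ is a contact map. Since $W(o)=(0,e_1)$, we can take $\pi=\delta_\varepsilon\circ L_{-e_1}\circ W$ with $\varepsilon$ small. ∎

Say that $f(\omega,q)$ is *analytic in $\omega$* if it extends locally to complex $\omega$ as a $C^\infty$ function of $(\omega,q)$ that is holomorphic in $\omega$. For maps, this refers to real coordinates. The property is preserved by differentiation in any variable, and by substituting such functions into an analytic function.

**Lemma 2.** *There are contact diffeomorphisms $\Phi_\tau$ of $N$, $\tau=(\tau_0,\dots,\tau_{2n})\in\mathbb R^{2n+1}$, such that:*

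1. *$\Phi_0=\mathrm{id}$, and every $\Phi_\tau$ is the identity outside a fixed compact set $K$;*
2. *$\Phi_\tau(q)$ is analytic in $\tau$;*
3. *$\tau\mapsto\Phi_\tau(o)$ is a local diffeomorphism at $0$.*

*Proof.* Take a real $h\in C_c^\infty(\mathbb R)$ with $h(\rho)=1+\rho$ on $[0,r^2]$, and define the twist
$$S_\sigma(t,z)=\bigl(t+\sigma(h(\rho)-\rho h'(\rho)),\ e^{i\sigma h'(\rho)}z\bigr),\qquad\rho=|z|^2 .$$
This is a compactly supported one-parameter group, analytic in $\sigma$, and
$$S_\sigma^*\theta=\theta-\sigma\rho h''\,d\rho+\sigma\rho h''\,d\rho=\theta .$$
For $|z|<r$ it equals $(t+\sigma,e^{i\sigma}z)$, which is analytic in all variables.

Let $b_0=0$, and let $b_1,\dots,b_{2n}$ be a real basis of $\mathbb C^n$. Put $\Psi^j_\sigma=L_{b_j}\circ S_\sigma\circ L_{-b_j}$. Choose the radii $r=r_j$ successively, so large that $O_j=\{|z-b_j|<r_j\}$ contains $o$ and the supports of $\Psi^0,\dots,\Psi^{j-1}$. Set
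$$\Phi_\tau=\Psi^{2n}_{\tau_{2n}}\circ\dots\circ\Psi^0_{\tau_0}.$$
Property 1 is clear.

Property 2 follows by induction on the number of factors. The factors preceding $\Psi^j$ map $O_j$ to itself, and there $\Psi^j$ is analytic in all variables. Outside their supports, the composition up to $\Psi^j$ is just $\Psi^j$. These two open sets cover $N$.

Finally, at $\tau=0$ the vector $\partial_{\tau_0}\Phi_\tau(o)$ is $\partial_t$, while $\partial_{\tau_j}\Phi_\tau(o)$ has $z$-component $-ib_j$ for $j\ge1$. This gives property 3. ∎

## 3. The moved equation and an energy inequality

Let $u$ be as in Theorem 2, and fix $q_0\in M$. Choose $\Omega=\{|z|<R\}\subset N$ containing $K$, and take $\pi$ from Lemma 1, defined near $\overline\Omega$.

From now on a superscript $M$ marks the frame on $M$. The symbols $X_k$, $J$, $J^*$ refer to the following frame on $N$:
$$X_k=\partial_{x_k}+y_k\partial_t,\qquad X_{n+k}=\partial_{y_k}-x_k\partial_t\qquad(1\le k\le n).$$
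For this frame $J^*$ is the formal adjoint of $J$, and $[X_{n+1},X_1]=2\partial_t$. Put
$$\Theta_\tau=\pi\circ\Phi_\tau,\qquad v^\tau=u\circ\Theta_\tau,\qquad U^\tau=Jv^\tau .$$
Note that $v^\tau-v^0$ is supported in $K$.

**Lemma 3.** *For small $\tau$ and $0\le j\le 2n$,*
$$J^*[B(\tau,q,U^\tau)]=0,\tag{2}$$
$$\partial_{\tau_j}v^\tau=J^*[\zeta_j(\tau,q)\,U^\tau].\tag{3}$$
*Here the matrices $\zeta_j$ are analytic in $\tau$, and $B(\tau,q,p)$ is analytic in $(\tau,p)$ near $\{(0,q,U^0(q)):q\in\overline\Omega\}$. On that set $\partial_pB$ is horizontally positive.*

*Proof.* Since $\Theta_\tau$ is a contact map,
$$(X^M_kf)\circ\Theta_\tau=\sum_lc_{kl}(\tau,q)\,X_l(f\circ\Theta_\tau)$$
for an invertible matrix $c$, which is analytic in $\tau$ by Cramer's rule. Let $\hat c=\operatorname{diag}(1,c)$ and $\tilde A(\tau,q,p)=A(\Theta_\tau(q),\hat cp)$. Composing (1) with $\Theta_\tau$ gives (2), with
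$$B_l=\sum_{k\ge1}c_{kl}\tilde A_k\quad(l\ge1),\qquad B_0=\tilde A_0+\sum_{k,l\ge1}(X_lc_{kl})\tilde A_k .$$
If $\xi_0=0$, then $\partial_pB\,\xi\cdot\xi=\partial_pA\,\hat c\xi\cdot\hat c\xi$, which gives the positivity.

Next, $\partial_{\tau_j}v^\tau=Z_jv^\tau$, where the vector field $Z_j=(D\Phi_\tau)^{-1}\partial_{\tau_j}\Phi_\tau$ is analytic in $\tau$. Write $Z_j=\sum_k\beta_kX_k+2\gamma\partial_t$. Then (3) follows from the identity
$$2\gamma\,\partial_tf=X_{n+1}(\gamma X_1f)-X_1(\gamma X_{n+1}f)-(X_{n+1}\gamma)X_1f+(X_1\gamma)X_{n+1}f.\qquad∎$$

Fix an integer $s\ge1$. Let $(f,g)_s=\sum_{|\alpha|\le s}\int_\Omega\partial^\alpha f\cdot\partial^\alpha g$, with norm $\|\cdot\|_s$, and let $\mathcal H=H^s(\Omega;(\mathbb R^m)^{2n+1})$. Let $E$ be the completion of $C_c^\infty(\Omega;\mathbb R^m)$ in the Hilbert norm $\|Jw\|_s$, which dominates $\|w\|_s$.

For $g\in\mathcal H$ and $w\in C_c^\infty$, put $Q(g,w)=(J^*g,w)_s$, understood as a pairing of distributions with test functions. The commutators of $\partial^\alpha$ with $J$ and $J^*$ have order at most $|\alpha|$. So one integration by parts gives
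$$|Q(g,w)-(g,Jw)_s|\le C\|g\|_s\|w\|_s.\tag{4}$$
Thus $Q$ extends to a bounded bilinear form on $\mathcal H\times E$.

Let $a$ be a continuous, horizontally positive matrix on $\overline\Omega$. Then $a\xi\cdot\xi\ge2\kappa|\xi|^2-C|\xi_0|^2$ for some $\kappa>0$ and all $\xi$. For $w\in E$ with $aJw\in\mathcal H$, put
$$\Gamma=\sum_{|\alpha|\le s}\|[\partial^\alpha,a]Jw\|_0 .$$
Then $\|aJw\|_s\le C\|Jw\|_s+\Gamma$ and
$$(aJw,Jw)_s\ge2\kappa\|Jw\|_s^2-C\|w\|_s^2-\Gamma\|Jw\|_s .$$
With (4) and Young's inequality, these give the energy inequality
$$Q(aJw,w)\ge\kappa\|Jw\|_s^2-C\bigl(\|w\|_s^2+\Gamma^2\bigr).\tag{5}$$
The constants can be kept fixed under small uniform perturbations of $a$.

## 4. Smooth solutions are analytic

Assume $u\in C^\infty$. Take $s=n+1$, so that $H^s(\Omega)$ is a Banach algebra embedded in $C(\overline\Omega)$. Let $a=\partial_pB(0,q,U^0)$.

**Step 1: a solution operator.** Since $a$ is smooth, $\Gamma\le C\|Jw\|_{s-1}\le C'\|w\|_s$. By (5), the bounded form $Q(aJw,\varphi)+\lambda(w,\varphi)_s$ is coercive on $E$ for a large constant $\lambda$. By the Lax–Milgram lemma, each $g\in\mathcal H$ determines a unique $w\in E$ such that this form equals $Q(g,\varphi)$ for all $\varphi\in E$. Setting $Gg=Jw$ defines a bounded operator $G$ on $\mathcal H$. In particular, for $w\in C_c^\infty(\Omega)$,
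$$J^*(aJw)+\lambda w=J^*g\quad\Longrightarrow\quad Jw=Gg.\tag{6}$$

**Step 2: the differential equation.** Let $w=\partial_{\tau_j}v^\tau\in C_c^\infty(\Omega)$, so that $Jw=\partial_{\tau_j}U^\tau$. Differentiate (2) in $\tau_j$ and add $\lambda$ times (3):
$$J^*(aJw)+\lambda w=J^*\bigl[(a-\partial_pB)Jw+\lambda\zeta_jU^\tau-\partial_{\tau_j}B\bigr].$$
Here the derivatives of $B$ are evaluated at $(\tau,q,U^\tau)$. Apply (6) and solve for $Jw$. For small $\tau$ we obtain
$$\partial_{\tau_j}U^\tau=R_j(\tau,U^\tau),\tag{7}$$
where
$$R_j(\tau,V)=\bigl[I+G\bigl(\partial_pB(\tau,\cdot,V)-a\bigr)\bigr]^{-1}\,G\bigl(\lambda\zeta_j(\tau,\cdot)V-\partial_{\tau_j}B(\tau,\cdot,V)\bigr).$$

The map $R_j$ is well defined and holomorphic near $(0,U^0)$ in $\mathbb C^{2n+1}\times\mathcal H_{\mathbb C}$. Indeed, let $f$ be any of $\partial_pB$, $\partial_{\tau_j}B$, $\zeta_j$. Cauchy's estimates and the compactness of $\overline\Omega$ give
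$$f(\tau,q,U^0(q)+\eta)=\sum_\beta f_\beta(q)\,(\tau,\eta)^\beta,\qquad\|f_\beta\|_{C^s(\overline\Omega)}\le C^{1+|\beta|}.$$
Since $H^s$ is a Banach algebra, this series converges in $H^s$ for small $\tau$ and small $\eta\in\mathcal H_{\mathbb C}$. The operator in square brackets equals $I$ at $(0,U^0)$, so it has a holomorphic inverse nearby.

**Step 3: conclusion.** By (7), the function $V(\tau)=U^\tau$ solves
$$V(\tau)=U^0+\int_0^1\sum_j\tau_j\,R_j\bigl(r\tau,V(r\tau)\bigr)\,dr .$$
The $R_j$ are bounded and Lipschitz near $(0,U^0)$. Fix a small closed ball about $U^0$ in $\mathcal H_{\mathbb C}$. For small $\varepsilon$, the right side is a contraction on holomorphic maps from $\{\tau\in\mathbb C^{2n+1}:|\tau|<\varepsilon\}$ into that ball. It is also a contraction on continuous maps from $\{\tau\in\mathbb R^{2n+1}:|\tau|<\varepsilon\}$ into that ball. By uniqueness, $U^\tau$ is the restriction of the holomorphic fixed point.

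Evaluating the first component of $U^\tau$ at $o$ shows that $\tau\mapsto u(\Theta_\tau(o))$ is analytic near $0$. By Lemmas 1 and 2, $\tau\mapsto\Theta_\tau(o)$ is an analytic coordinate system at $q_0$. So $u$ is analytic near $q_0$. ∎

## 5. $C^2$ solutions are smooth

We repeat the argument with difference quotients. We use three standard facts about Sobolev spaces of integer order $s\ge1$. The first two are Moser's inequalities [9, Ch. 13, §3], and the third is Friedrichs' mollifier lemma.

* Composition with a smooth function preserves boundedness in $H^s$, for families with values in a compact subset of its domain.
* For $|\alpha|\le s$, we have $\|[\partial^\alpha,a]f\|_0\le C(\|a\|_{C^1}\|f\|_{s-1}+\|a\|_s\|f\|_{L^\infty})$.
* If $w$ has compact support in $\Omega$ and $Jw\in\mathcal H$, then $w\in E$.

We show by induction that $J^Mu\in H^s_{\rm loc}(M)$ for all $s\ge1$. This holds for $s=1$, since $u\in C^2$. Assume it for $s$, fix $q_0$, and use the notation of §3.

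With $F=(J^Mu)\circ\pi$, we have $U^\tau=\hat c^{-1}(F\circ\Phi_\tau)$. So for small $\tau$, the family $U^\tau$ is bounded in $H^s\cap C^1$, and $\partial_{\tau_j}U^\tau$ is bounded in $H^{s-1}\cap L^\infty$.

Let $\tau=\sigma e_j$ and $w=(v^\tau-v^0)/\sigma\in E$. All bounds below are uniform for small $\sigma\neq0$. The quotient $Jw$ is bounded in $H^{s-1}\cap L^\infty$. Equations (2) and (3) give
$$J^*(aJw+g)=0,\qquad w=J^*\tilde g,$$
where now
$$a=\int_0^1\partial_pB\bigl(\tau,q,U^0+r(U^\tau-U^0)\bigr)\,dr,$$
$$g=\int_0^1\partial_{\tau_j}B(r\tau,q,U^0)\,dr,\qquad\tilde g=\int_0^1\zeta_j(r\tau,q)\,U^{r\tau}\,dr .$$
The functions $g$ and $\tilde g$ are bounded in $H^s$. The matrix $a$ is bounded in $H^s\cap C^1$ and tends uniformly to $\partial_pB(0,q,U^0)$ as $\sigma\to0$. Hence $aJw\in\mathcal H$ and $\Gamma\le C$. Moreover,
$$Q(aJw,w)=-Q(g,w)\le C\|Jw\|_s,\qquad\|w\|_s^2=Q(\tilde g,w)\le C\|Jw\|_s .$$
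Now (5) gives $\kappa\|Jw\|_s^2\le C(1+\|Jw\|_s)$, so $Jw$ is bounded in $H^s$.

Letting $\sigma\to0$, we get
$$\partial_{\tau_j}U^\tau\big|_{\tau=0}=\hat c^{-1}Z_jF+(\partial_{\tau_j}\hat c^{-1})F\in H^s,$$
and therefore $Z_jF\in H^s$. At $\tau=0$ the fields $Z_0,\dots,Z_{2n}$ span the tangent space near $o$, by Lemma 2. So $F\in H^{s+1}$ near $o$, which means $J^Mu\in H^{s+1}$ near $q_0$.

Thus $u$ is smooth, and by §4 it is analytic. This proves Theorems 2 and 1. ∎
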